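# A proof of the Bergeron and Troyka conjectures on Gaussian polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $\binom{a+d}{a}_q\le\binom{b+c}{b}_q$ holds coefficientwise if and only if $ad\le bc$ and $\min(a,d)\le\min(b,c)$. The case $ad=bc$ is a conjecture of Bergeron arising from the generalized Foulkes conjecture. The general case is a conjecture of Troyka. The proof joins the two rectangles by a chain of power series whose successive differences are controlled by counts of translation-invariant polynomials.

## 1. Introduction

Put $[n]=(1-q^n)/(1-q)$ and $[n]!=[1][2]\cdots[n]$, and let
$$F(x,y)=\binom{x+y}{x}_q=\frac{[x+y]!}{[x]!\,[y]!}.$$
The coefficient of $q^n$ in $F(x,y)$ counts the partitions of $n$ that fit in an $x\times y$ rectangle. Inequalities between power series are coefficientwise. Throughout, $a,b,c,d$ are positive integers.

**Bergeron's conjecture** (2016; [5], see also [12]). If $ad=bc$ and $a$ is the smallest of the four numbers, then $F(a,d)\le F(b,c)$.

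**Troyka's conjecture** (see [6, Conjecture 3]). The same holds whenever $ad\le bc$ and $a$ is the smallest.

Bergeron's inequality would follow from the generalized Foulkes conjecture of Vessenes [11]. That conjecture predicts an embedding $\mathrm{Sym}^a\mathrm{Sym}^dV\subseteq \mathrm{Sym}^b\mathrm{Sym}^cV$, and it is open even for $V=\mathbb C^2$.

### Previous results

Zanello [12] proved Bergeron's conjecture for $a\le3$. The strongest previous result is due to Raicu, Sam, Weyman and Yang [8]. Their theorem on the Foulkes–Howe map gives the embedding for $V=\mathbb C^2$ when $a$ divides $b$ or $c$.

Gangl, Gutiérrez and Szwej [6, §3] deduced both conjectures under this divisibility condition. They also obtained the cases of Troyka's conjecture that reduce to it through an intermediate rectangle.

Amdeberhan and Beck [1] proved Bergeron's inequality at $q=1$, and in July 2026 described the conjecture as wide open. The results above do not cover, for example, the family $(a,b,c,d)=(n^2,\,n^2+n,\,n^2+n,\,(n+1)^2)$ with $n\ge2$.

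### New results

We prove both conjectures in full.

**Theorem 1.** We have $F(a,d)\le F(b,c)$ if and only if
$$ad\le bc\qquad\text{and}\qquad\min(a,d)\le\min(b,c).$$
When these conditions hold, $q^tF(a,d)\le F(b,c)$ for every integer $t$ with $0\le t\le bc-ad$.

Let $\mathcal S(x,y)\cong\mathrm{Sym}^x\mathrm{Sym}^y\mathbb C^2$ be the space of symmetric polynomials in $z_1,\dots,z_x$ of degree at most $y$ in each variable. The translations $z_i\mapsto z_i+s$ act on it, with generator $L=\sum_i\partial/\partial z_i$.

**Corollary 2.** Under the conditions of Theorem 1, there is a linear injection $\mathcal S(a,d)\to\mathcal S(b,c)$ that commutes with all translations.

Thus the generalized Foulkes conjecture for $SL_2$ holds after restriction to a maximal unipotent subgroup. The statement for the whole group is equivalent to Zanello's stronger conjecture [12] that $F(b,c)-F(a,d)$ is unimodal when $ad=bc$. We do not prove that conjecture.

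### The method

Baratta and Forrester [4, §4.1] proved clustering properties of Jack quantum Hall states from the highest weight condition $L\psi=0$. For a translation-invariant Jack polynomial, removing a cluster of variables costs only an elementary factor.

A similar property holds for the series that counts translation-invariant polynomials. In degrees up to $xy/2$, the translation-invariant elements of $\mathcal S(x,y)$ are counted by $(1-q)F(x,y)$. Removing a variable, or lowering the degree bound, changes this series by an elementary factor:
$$\frac{(1-q)F(x,y)}{1-q^{x+y}}=\frac{(1-q)F(x-1,y)}{1-q^{x}}=\frac{(1-q)F(x,y-1)}{1-q^{y}}=:\phi(x,y).$$

So three neighbouring Gaussian polynomials have the form $[j]\phi(x,y)$. Other values of $j$ interpolate between them and let us follow the hyperbola $xy=K$ through the lattice. For even $K$, each step is nonnegative up to the middle degree (Section 3). Odd areas need one further inequality (Section 4). No identity for Jack polynomials is needed.

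## 2. Translation invariance and positivity

Rational functions are expanded at $q=0$. We write $f_n$ for the coefficient of $q^n$ in $f$, with $f_n=0$ for $n<0$. We write
$$f\le_K g\qquad\text{if } f_n\le g_n\text{ whenever }2n\le K.$$
The property $f\ge_K0$ is preserved under multiplication by a power series with nonnegative coefficients. It also implies $q^sf\ge_{K+2s}0$ for $s\ge0$.

For $x,y\ge1$ set
$$\phi(x,y)=\frac{[x+y-1]!}{[x]!\,[y]!},\qquad \chi(x,y)=\frac{[x+y-2]!}{[x]!\,[y]!}.$$
These need not be polynomials. Write $\phi=\phi(x,y)$ and $\chi=\chi(x,y)$. Whenever the left sides are defined,
$$\begin{aligned}
F(x,y)&=[x+y]\phi, & F(x,y-1)&=[y]\phi,\\
F(x-2,y)&=[x][x-1]\chi, & F(x,y-2)&=[y][y-1]\chi,\\
\phi(x-1,y)&=[x]\chi, & \phi(x,y-1)&=[y]\chi,\qquad \phi=[x+y-1]\chi .
\end{aligned}\tag{1}$$
We also use the identity
$$[u+s][t]-[u+t][s]=q^s[u][t-s]\qquad(u\ge0,\ t\ge s\ge0).\tag{2}$$

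Call a polynomial $f$ **$D$-unimodal** if it is a nonnegative integer combination of the polynomials $q^i[D+1-2i]$ with $0\le i\le D/2$. Checking each summand shows that such an $f$ satisfies
$$f_m\le f_n\qquad\text{whenever } m\le n\le D-m.\tag{3}$$

Let $M$ be a finite-dimensional $\mathfrak{sl}_2$-module with weights in $\{D,D-2,\dots,-D\}$. Its *weight polynomial* is $\sum_n \dim M_{D-2n}\,q^n$. By complete reducibility this polynomial is $D$-unimodal, with one summand for each element of a weight basis of highest weight vectors.

Realize the irreducible module $V_y$ as the polynomials in $z$ of degree at most $y$, where $z^i$ has weight $y-2i$ and $\partial/\partial z$ is the raising operator. In symmetric and exterior powers of $V_y$, the highest weight vectors are then the homogeneous translation-invariant polynomials.

The following two known facts are all the representation theory we need. The first is due to Sylvester [10] and the second to Reiner and Stanton [9].

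**Lemma 3.**

(a) $F(x,y)$ is $xy$-unimodal.

(b) If $2\le x<y$ and $y-x$ is even, then $g(x,y):=[y-x]\,\phi(x,y)$ is an $x(y-2)$-unimodal polynomial.

*Proof.* (a) $F(x,y)$ is the weight polynomial of $\mathrm{Sym}^xV_y=\mathcal S(x,y)$.

(b) Put $N=x+y-2$ and $V=V_{N-1}$. Then $N$ is even and $2x\le N$. The weight polynomial of $\Lambda^kV$ is $F(k,N-k)$, with $D=k(N-k)$.

The two-particle Laughlin state $\omega=(z_1-z_2)^{N-1}$ is an invariant, nondegenerate element of $\Lambda^2V$. By the Lefschetz decomposition of the exterior algebra of a symplectic space, the map $\omega\wedge:\Lambda^{x-2}V\to\Lambda^xV$ is injective. With $D=x(y-2)$, its cokernel has weight polynomial
$$\begin{aligned}
F(x,y-2)-q^{y-x}F(x-2,y)&=\bigl([y][y-1]-q^{y-x}[x][x-1]\bigr)\chi(x,y)\\
&=[y-x][x+y-1]\,\chi(x,y).
\end{aligned}$$
This is $g(x,y)$. ∎

The next observation is a standard way to obtain positivity from unimodality; compare [2, 7].

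**Lemma 4.** Let $f$ be $D$-unimodal, $u\ge0$ and $v\ge1$. Then
$$(1-q^u)f\ge_{D+u}0\qquad\text{and}\qquad \frac{[u]}{[v]}\,f\ge_{D+u}0 .$$

*Proof.* If $2n\le D+u$, then $f_{n-u}\le f_n$ by (3). This is the first claim. Multiplying by $1/(1-q^v)$ gives the second. ∎

In particular, since $\phi(x,y)=F(x,y)/[x+y]$,
$$\phi(x,y)\ge_{xy}0.\tag{4}$$

## 3. Following the hyperbola

Fix a positive integer $K$. Call a pair $(x,y)$ **admissible** if $x\ge2$, $y\ge1$ and
$$(x-1)(y-1)\le K\le xy.$$
For an admissible pair define
$$G_K(x,y)=\bigl[K+1-(x-1)(y-1)\bigr]\,\phi(x,y).$$
The integer in brackets is positive and equals $x+y-(xy-K)$. So (1) and (4) give
$$G_K(x,y)\le_KF(x,y),\qquad\text{and}\qquad G_K(x,y)=F(x,y)\ \text{ if } xy=K.\tag{5}$$

**Lemma 5 (removing a column).** Suppose $(x,y)$ is admissible and $x(y-1)\ge K$. Then $(x,y-1)$ is admissible and
$$G_K(x,y)\le_KG_K(x,y-1).$$

*Proof.* Admissibility is immediate. Put $v=x(y-1)-K\ge0$ and $j=y-v$. Then $j=K+1-(x-1)(y-1)\ge1$. By (1) and (2),
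$$\begin{aligned}
G_K(x,y-1)-G_K(x,y)&=\bigl([j+x-1][y]-[j][x+y-1]\bigr)\chi(x,y)\\
&=q^j[x-1][v]\,\chi(x,y)\\
&=q^j\,\frac{[v]}{[x]}\,F(x-2,y).
\end{aligned}$$
By Lemmas 3(a) and 4, the coefficient of $q^n$ in this series is nonnegative whenever
$$2n\le (x-2)y+v+2j=K+x.\qquad∎$$

**Lemma 6 (exchanging a column for a row).** Suppose $K$ is even, $(x,y)$ is admissible, $x(y-1)<K$ and $y\ge x+2$. Then $(x+1,y-1)$ is admissible and
$$G_K(x,y)\le_KG_K(x+1,y-1).$$

*Proof.* Admissibility follows from $x(y-2)\le K\le xy\le(x+1)(y-1)$. Put
$$u=K-x(y-1),\qquad \delta=y-x-1\ge1,\qquad \chi=\chi(x+1,y).$$
By (1) and (2),
$$\begin{aligned}
G_K(x+1,y-1)-G_K(x,y)&=\bigl([u+x+1][y]-[u+y][x+1]\bigr)\chi\\
&=q^{x+1}[u][\delta]\,\chi .
\end{aligned}\tag{6}$$
Since $K-2(x+1)<x(y-2)$, it suffices to prove $[u][\delta]\chi\ge_{x(y-2)}0$.

If $\delta$ is even, then $[\delta]\chi=g(x+1,y)/[x+y]$. By Lemmas 3(b) and 4 this is $\ge_{(x+1)(y-2)}0$, which is enough.

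If $\delta$ is odd, then $x\equiv y \pmod 2$, so $x(y-1)$ is even. Since $K$ is even, so is $u$. Hence $[u]/[2]$ is a polynomial with nonnegative coefficients. Using $[2][\delta]=[\delta+1]+q[\delta-1]$, we get
$$[u][\delta]\,\chi=\frac{[u]}{[2]}\left(\frac{g(x,y)}{[x+1]}+q\,\frac{g(x+1,y-1)}{[y]}\right),$$
where the second term is absent if $\delta=1$. By Lemmas 3(b) and 4, the first term in parentheses is $\ge_{x(y-2)}0$. For $\delta\ge3$ the second is $\ge_{(x+1)(y-3)}0$, and $(x+1)(y-3)=x(y-2)+\delta-2>x(y-2)$. ∎

**Proposition 7.** Let $K$ be even, $b\le c$ and $K\le bc$. Then $G_K(x,y)\le_KF(b,c)$ for every admissible pair $(x,y)$ with $x\le b$.

*Proof.* We use induction on $y$. If $y\le c$, then $G_K(x,y)\le_KF(x,y)\le F(b,c)$, by (5) and containment of rectangles.

Let $y>c$. If $x(y-1)\ge K$, apply Lemma 5 and the induction hypothesis. Otherwise
$$x(y-1)<K\le bc\le b(y-1),$$
so $x<b\le c<y$. Then $y\ge x+2$ and $x+1\le b$, so Lemma 6 and the induction hypothesis apply. ∎

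For example, with $K=36$ the path $(4,9)\to(5,8)\to(6,7)\to(6,6)$ gives
$$F(6,6)-F(4,9)=q^5[4]^2\chi(5,9)+q^6[2]\,\chi(6,8).$$
Both summands are nonnegative through degree $18$.

## 4. Passing from an odd area to an even one

Proposition 7 will suffice unless $ad=bc$ is odd. In that case we lower the area by one during the first step.

**Proposition 8.** Let $a\ge3$ and $d\ge a+6$ be odd, and put $K=ad-1$. Then $(a+1,d-1)$ is admissible and
$$F(a,d)\le_KG_K(a+1,d-1).$$

*Proof.* The pair $(a,d)$ satisfies the hypotheses of Lemma 6, so $(a+1,d-1)$ is admissible. Put
$$w=d-a-2,\qquad\chi=\chi(a+1,d),\qquad \eta=\chi/(1-q).$$
The number $w$ is even and at least $4$. By (1), $F(a,d)-G_K(a,d)=q^{a+d-1}[a+1]\chi$. Subtracting this from (6) gives
$$G_K(a+1,d-1)-F(a,d)=q^{a+1}\bigl([a-1][w+1]-q^{d-2}[a+1]\bigr)\chi .\tag{7}$$

**Step 1: reduction to a linear inequality.** Fix $n$ with $2n\le K$ and put $m=n-a-1$. Then
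$$2m\le ad-2a-3 .$$
For $i\ge0$ define $E_i=\eta_{m-i}$ and
$$A_i=E_i-E_{i+w+2},\qquad B_i=E_i-E_{i+w},$$
$$P_i=E_i-E_{i+a+1},\qquad R_i=E_i-E_{i+a}.$$
All of these vanish for $i>m$.

The coefficient of $q^m$ in $q^i[s]\chi$ is $E_i-E_{i+s}$. So by (7) we must prove
$$P_{d-2}\le\Gamma,\qquad\text{where}\quad\Gamma=\sum_{i=0}^{a-2}(E_i-E_{i+w+1}).\tag{8}$$
The terms of $\Gamma$ with indices $i$ and $i+1$ add up to $A_i+B_{i+1}$. Hence $\Gamma=\Gamma_A+\Gamma_B$, where
$$\Gamma_A=A_0+A_2+\dots+A_{a-3},\qquad \Gamma_B=B_1+B_3+\dots+B_{a-2}.$$

**Step 2: the available inequalities.** By (1),
$$\begin{aligned}
(1-q^{w+2})(1-q^{a+1})\,\eta&=(1-q)\,g(a,d),\\
(1-q^{w})(1-q^{d})\,\eta&=(1-q)\,g(a+1,d-1),\\
(1-q^{a})(1-q^{a+1})\,\eta&=(1-q)\,F(a-1,d).
\end{aligned}$$
Take the coefficient of $q^{m-i}$ and apply Lemmas 3 and 4. For the first two lines we use $2m\le a(d-2)\le(a+1)(d-3)$. For the third we need $2(m-i)\le(a-1)d+1$, which holds if $2i\ge d-2a-4$. Thus, for $i\ge0$,
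$$A_i-A_{i+a+1}=P_i-P_{i+w+2}\ge0,\tag{9}$$
$$B_i-B_{i+d}\ge0,\tag{10}$$
$$R_i-R_{i+a+1}=P_i-P_{i+a}\ge0\qquad\text{if }2i\ge d-2a-4.\tag{11}$$
The sequences eventually vanish. Therefore $A_i,B_i,P_i\ge0$ for all $i\ge0$, and $R_i\ge0$ in the range of (11).

For $0\le s\le t$ of equal parity, put $B[s,t]=B_s+B_{s+2}+\dots+B_t$. Regrouping the terms gives
$$B[s,t]=E_t-E_{s+w}+(A_s+A_{s+2}+\dots+A_{t-2}).$$
We use two consequences of this. The second is obtained by taking $t=s+w$.
$$E_t-E_{s+w}\le B[s,t],\tag{12}$$
$$B_s\le A_s+A_{s+2}+\dots+A_{s+w-2}.\tag{13}$$

**Step 3: proof of (8).** Note that $d-2=a+w$. Since $w$ is even and $a$ is odd, the following four cases are exhaustive.

*Case 1: $w\le a-3$.* We choose an odd $p\in[1,w-3]$ and $e\in\{1,2\}$ such that $r=p+e(w+2)$ satisfies
$$r\le a+w,\qquad r\equiv a\pmod w .$$
If $w\nmid a-1$, take $e=1$ and let $p$ be the remainder of $a-2$ modulo $w$. If $w\mid a-1$, then $a-1\ge2w$; take $e=2$ and $p=w-3$, so that $r=3w+1$.

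For $i\ge w+1$, inequality (10) gives
$$P_{i+w}-P_i=B_{i+a+1}-B_i\le B_{i+a+1}\le B_{i-w-1}.$$
By (13), the last term is at most $A_{i-w-1}+A_{i-w+1}+\dots+A_{i-3}$. Sum over $i=r,r+w,\dots,a$; this range is empty if $r=a+w$. The indices of the $A$'s that occur are distinct even integers in $[0,a-3]$. Using (9) as well, we obtain
$$P_{a+w}\le P_r+\Gamma_A\le P_p+\Gamma_A .$$

It remains to show that $P_p\le\Gamma_B$. Write $a+1=kw+t$ with $k\ge1$ and $t$ even, $2\le t\le w$. Put $p'=\min(p+w,\,a-2)$. Then
$$P_p=(E_p-E_{p'})+(E_{p'}-E_{p+t+w})+\sum_{l=1}^{k-1}B_{p+t+lw}.$$
We have $1\le p'-w\le p$. We also have $p+t\le p'$, because $t\le w$ and $p+t\le w-3+t\le a-2$. So (12) gives
$$P_p\le B[p'-w,\,p]+B[p+t,\,p']+\sum_{l=1}^{k-1}B_{p+t+lw}.$$
The indices on the right are positive and odd. They are distinct, since $p<p+t$ and $p'<p+t+w$. They are at most $a-2$, since $p'\le a-2$ and $p+t+(k-1)w=p+a+1-w\le a-2$. Hence $P_p\le\Gamma_B$.

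*Case 2: $w=a-1$.* Here $d=2a+1$, so (11) holds for all $i\ge0$. Also $\Gamma=R_0+R_1+\dots+R_{a-2}$. Therefore
$$P_{2a-1}\le P_{2a-1}+B_{3a}=R_{2a-1}+R_{3a-1}\le R_{a-2}+R_{a-3}\le\Gamma .$$

*Case 3: $w\ge a+1$ and $a+1\nmid w+2$.* Let $t$ be the remainder of $w$ modulo $a+1$. It is even and differs from $a-1$, so $t\le a-3$.

The number $w-t$ is a positive multiple of $a+1$. Hence $E_{a-2}-E_{a-2+w-t}$ is a sum of terms $P_i$, one of which is $P_{a-2}$. By (9) and (12),
$$P_{a+w}\le P_{a-2}\le E_{a-2}-E_{a-2-t+w}\le B[a-2-t,\,a-2]\le\Gamma .$$

*Case 4: $w\ge a+1$ and $a+1\mid w+2$.* Put $h=w-2a=d-3a-2$. This is a nonnegative multiple of $a+1$, so $E_i\ge E_{i+h}$ for all $i\ge0$. Now
$$E_i-E_{i+w+1}=(E_i-E_{i+h})+R_{i+h}+P_{i+h+a}.$$
Summing over $0\le i\le a-2$ and discarding nonnegative terms gives
$$\Gamma\ge\sum_{i=0}^{a-2}R_{i+h}+P_{h+a}.$$
The sum of the $R$'s is the coefficient of $q^{m-h}$ in
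$$[a-1][a]\,\chi=\frac{[a-1]}{[a+1]}\,F(a-1,d).$$
It is nonnegative by Lemma 4, because
$$2(m-h)\le ad-2a-3-h=(a-1)d+(a-1).$$
Finally, (11) applies to every $i\ge h+a=d-2a-2$. So
$$\Gamma\ge P_{h+a}\ge P_{h+2a}\ge P_{h+3a}=P_{d-2}.$$

This proves (8) in all cases. ∎

## 5. Proofs of the main results

**Proof of Theorem 1.** By symmetry, assume $a\le d$ and $b\le c$.

*Necessity.* Comparing degrees gives $ad\le bc$. Suppose $b<a$. Then every partition of $b+1$ fits in the $a\times d$ rectangle, but $(1^{b+1})$ does not fit in the $b\times c$ rectangle. So the inequality fails at $q^{b+1}$.

*Sufficiency.* Assume $a\le b$ and $ad\le bc$. We first prove
$$F(a,d)\le_{ad}F(b,c).\tag{14}$$
This is clear if $d\le c$. It is also clear if $a=1$, because then $F(a,d)=[d+1]$, while $F(b,c)_n\ge1$ for $0\le n\le bc$. So we may assume $2\le a<b\le c<d$.

1. Suppose $ad$ is even, and take $K=ad$. Then $F(a,d)=G_K(a,d)$, and Proposition 7 gives (14).

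2. Suppose $ad$ is odd and $ad<bc$, and take $K=ad+1$. The pair $(a,d+1)$ is admissible. By (1) and (4),
$$F(a,d)=[d+1]\,\phi(a,d+1)\le_K[d+2]\,\phi(a,d+1)=G_K(a,d+1).$$
Proposition 7 gives (14).

3. Suppose $ad=bc$ is odd, and take $K=ad-1$. All four numbers are odd, so $a\ge3$ and $a+2\le b\le c\le d-2$. If $d=a+4$, then $a(a+4)=(a+2)^2$, which is false. So $d\ge a+6$. Propositions 8 and 7 give
$$F(a,d)\le_KG_K(a+1,d-1)\le_KF(b,c).$$
Since $ad$ is odd, the relations $\le_{ad-1}$ and $\le_{ad}$ coincide. This proves (14).

Now let $0\le n\le ad$ and $0\le t\le bc-ad$, and put $n'=\min(n,ad-n)$. Then $2n'\le ad$ and $n'\le n+t\le bc-n'$. The symmetry of $F(a,d)$, followed by (14) and (3), gives
$$F(a,d)_n=F(a,d)_{n'}\le F(b,c)_{n'}\le F(b,c)_{n+t}.\qquad∎$$

**Proof of Corollary 2.** The Jordan blocks of $L$ on $\mathcal S(x,y)$ correspond to its irreducible $\mathfrak{sl}_2$-summands. So for $\ell\ge1$, the number of blocks of size at least $\ell$ is the coefficient of $q^{\lfloor(xy+1-\ell)/2\rfloor}$ in $F(x,y)$. Apply Theorem 1 with
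$$t=\lfloor(bc+1-\ell)/2\rfloor-\lfloor(ad+1-\ell)/2\rfloor .$$
It shows that $\mathcal S(b,c)$ has at least as many blocks of size at least $\ell$ as $\mathcal S(a,d)$ does, for every $\ell$.

List the blocks of both spaces in decreasing order of size. Each block of $\mathcal S(a,d)$ then embeds, as a $\mathbb C[L]$-module, in the corresponding block of $\mathcal S(b,c)$. The direct sum of these embeddings commutes with every translation $e^{sL}$. ∎
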